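\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\itlog}{itlog}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Differential transcendence of horn maps and iterative logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We will prove that the horn maps of a rational function at a parabolic fixed point satisfy no algebraic differential equation, even one whose coefficients are arbitrary meromorphic functions. The Fourier coefficients of these maps are the invariants of \'Ecalle and Voronin. We will also prove that the iterative logarithm of any function meromorphic in the plane, other than a M\"obius transformation, is differentially transcendental over the ring of convergent power series. This answers a question of Aschenbrenner and Bergweiler.
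\end{abstract}

\section{History and introduction}

This paper concerns the special functions attached to a parabolic fixed point. Recall that a function or formal series $u$ is \textit{differentially algebraic} over a differential ring if $u,u',u'',\dots$ satisfy a non-trivial polynomial relation with coefficients in that ring. Otherwise $u$ is \textit{differentially transcendental}. Throughout the paper
\begin{equation}\label{eq:f}
f(z)=z+az^p+\cdots,\qquad a\neq0,\quad p\geq2,
\end{equation}
and $f^n$ denotes the $n$th iterate of $f$.

Ritt \cite{Ri} discovered that the functional equations of iteration theory rarely have differentially algebraic solutions. He classified the rational functions whose Poincar\'e functions are differentially algebraic over $\C(z)$. Boshernitzan and Rubel \cite{BR}, Bergweiler \cite{Be2}, and Becker and Bergweiler \cite{BB} extended his work to entire functions and to the equations of B\"ottcher and Abel (see \cite{Fe} for a survey). Two objects which appear at a parabolic point raise questions that these theorems do not answer.

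The first is the horn map. Abel's equation $\Phi\circ f=\Phi+1$ has a natural solution $\Phi_+$ on each attracting petal of $f$, and a natural solution $\Phi_-$ on each repelling petal. Where two petals overlap we can write $\Phi_+=h\circ\Phi_-$, and the \textit{horn map} $h$ has an expansion
\begin{equation}\label{eq:horn}
h(w)=w+\sum_{n=0}^{\infty}A_nq^n,\qquad q=\e^{\pm2\pi\ii w}.
\end{equation}
\'Ecalle \cite{Ec} and Voronin \cite{Vo} showed that these $q$-series classify the germs \eqref{eq:f} up to analytic conjugacy. When $f$ is rational, the horn maps are known to have natural boundaries (see Epstein \cite{Ep}, and also \cite{LY}). This does not exclude a differential equation, as the example of modular forms shows. Neither does the differential transcendence of $\Phi_+$ and $\Phi_-$ separately, since $h$ only measures the relation between them.

\begin{theorem}\label{thm:horn}
Let $f$ be a rational function of degree at least two, of the form \eqref{eq:f}. Then every horn map of $f$ is differentially transcendental over the field of functions meromorphic in $\C$. In particular, $\sum A_nq^n$ satisfies no algebraic differential equation over $\C(q)$.
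\end{theorem}

The second object is the \textit{iterative logarithm} $\varphi=\itlog(f)$. This is the unique formal power series $\varphi(z)=az^p+\cdots$ which satisfies Julia's equation
\begin{equation}\label{eq:julia}
\varphi(f(z))=f'(z)\varphi(z).
\end{equation}
Suppose that $f$ is meromorphic in $\C$. By results of Erd\H{o}s and Jabotinsky \cite{EJ}, Baker \cite{Ba}, and Szekeres \cite{Sz}, the series $\varphi$ diverges unless $f$ is a M\"obius transformation. It therefore makes sense to ask whether $\varphi$ is differentially algebraic over the ring $\C\{z\}$ of all convergent power series.

Aschenbrenner and Bergweiler \cite{AB} proved that, for non-linear entire $f$, the series $\varphi$ is differentially transcendental over the ring of entire functions. They obtained the same conclusion over $\C\{z\}$ under two further assumptions: that $f$ has finitely many singular values, and that all of the non-zero ones lie in the immediate basins of the origin. They asked whether the conclusion over $\C\{z\}$ holds for every transcendental entire function. As far as we know the question has remained open. We will show that the answer is yes, and that $f$ may even have poles.

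\begin{theorem}\label{thm:itlog}
Let $f$ be meromorphic in $\C$ and of the form \eqref{eq:f}. If $f$ is not a M\"obius transformation, then $\itlog(f)$ is differentially transcendental over $\C\{z\}$.
\end{theorem}

\noindent The exception is necessary, because $z/(1-az)$ has iterative logarithm $az^2$.

The two proofs are independent. In Section \ref{sec:horn} we will deduce Theorem \ref{thm:horn} from a local statement, Theorem \ref{thm:boundary}: no differential equation for $\Phi_+$ has coefficients which extend meromorphically across a point of the Julia set. As in \cite{Ri} and \cite{AB}, we begin with a minimal equation and use its uniqueness to produce symmetries. We then carry one of those symmetries from the Julia set to a critical point, where it leads to a contradiction.

In Section \ref{sec:itlog} we will show that a differential equation for $\varphi$ forces the horn maps to be elementary functions. This local step is essentially due to Casale \cite{Ca}, who determined the germs having a non-trivial envelope in the sense of Malgrange, and related them to \'Ecalle's unitary and binary germs. We will give a direct proof which starts from $\varphi$. Theorem \ref{thm:itlog} follows because elementary horn maps would make the Julia set countable near the origin.

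\section{Horn maps of rational functions}\label{sec:horn}

\subsection{Fatou coordinates}\label{sec:fatou}

We will first collect some classical facts, which hold for every germ \eqref{eq:f}. They can be found in \cite[\S10]{Mi}, \cite[\S21]{IY}, and \cite{LY}.

The germ has $p-1$ attracting and $p-1$ repelling directions, which alternate. Fix a small disc $N$ about the origin. For $L$ sufficiently large, let
\[
H^{\pm}=\{\pm\Re w>L\},\qquad \Pi^{\pm}=H^{\pm}\cup\{|\Im w|>L\}.
\]
Every attracting direction has an injective holomorphic map $\psi_+$, and every repelling direction has an injective holomorphic map $\psi_-$, from a neighborhood of $\overline{\Pi^{\pm}}$ to $N\setminus\{0\}$. These maps satisfy $\psi_\pm(w+1)=f(\psi_\pm(w))$, and $\psi_\pm(w)\to0$ as $w\to\infty$ in $\overline{\Pi^\pm}$. Their inverses are the Fatou coordinates $\Phi_\pm$. We will need the following properties:

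\begin{enumerate}
\item[(F1)] The points $\psi_\pm(w\pm n)$ tend to $0$ along the given direction as $n\to\infty$. Every orbit which tends to $0$ along an attracting direction eventually lies in the corresponding set $\psi_+(H^+)$.
\item[(F2)] In a sector about the given direction, $\Phi_\pm(z)\sim-1/((p-1)az^{p-1})$ as $z\to0$. Moreover $1/\Phi_\pm'$ has the asymptotic expansion $\varphi$ there.
\item[(F3)] As the directions vary, the sets $\psi_+(\Pi^+)$ and $\psi_-(H^-)$ cover a punctured neighborhood of $0$.
\item[(F4)] When $\Im w$ is large, $\psi_-(w)$ lies in the set $\psi_+(\Pi^+)$ of an adjacent attracting direction. The same is true when $-\Im w$ is large. In each case $h=\Phi_+\circ\psi_-$ has the form \eqref{eq:horn}.
\end{enumerate}

\noindent The functions $h$ in (F4) are the horn maps. Changing $N$ or $L$ only changes the half-plane on which they are initially defined.

\subsection{Differential equations and branch points}

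Let $\M(D)$ be the field of meromorphic functions on a domain $D$. If $u$ is differentially algebraic then so is $u'$, so it is enough to consider equations in which $u$ itself does not appear. For $P\in\M(D)[Y_1,Y_2,\dots]$ we write
\[
P[u]=P(u',u'',\dots).
\]
The \textit{order} of $P$ is the largest $r$ for which $Y_r$ occurs. Following \cite{AB}, we compare two monomials by the exponent of the highest variable in which they differ. This is a well-ordering, and it is compatible with multiplication.

If $\rho$ is a non-constant holomorphic map into $D$, then the chain rule defines a polynomial $\rho^*P$, with meromorphic coefficients, such that
\[
(\rho^*P)[u\circ\rho]=P[u]\circ\rho .
\]
It is obtained by composing the coefficients with $\rho$, and replacing $Y_k$ with $(\rho')^{-k}Y_k$ plus a linear combination of $Y_1,\dots,Y_{k-1}$. Therefore $P$ and $\rho^*P$ have the same leading monomial.

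\begin{definition}
Let $P$ have order $r\geq1$, and let $c\in D$. Multiply $P$ by a power of $z-c$ so that its coefficients are holomorphic at $c$ and do not all vanish there. We call $P$ regular at $c$ if the resulting polynomial, evaluated at $z=c$, has a zero in $\C^r$ where $Y_1\,\partial P/\partial Y_r\neq0$.
\end{definition}

Regularity is unaffected by a local change of coordinate, or by multiplying $P$ by a non-zero meromorphic function. The next lemma shows that a ramified substitution usually destroys it. The reason is the classical one from the theory of movable singularities: the position of a movable branch point uses up one constant of integration.

\begin{lemma}\label{lem:branch}
Let $D$ be a disc, and let $P\in\M(D)[Y_1,Y_2,\dots]$ be irreducible, of order $r\geq1$, and not a multiple of $Y_1$. Fix an integer $m\geq2$, and let $\pi_v(t)=v+t^m$. For every $v$ outside a closed discrete subset of $D$, the polynomial $P$ is regular at $v$, and $\pi_v^*P$ is not regular at $0$.
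\end{lemma}

\begin{proof}
We may assume that the coefficients of $P$ are holomorphic. Since $P$ is coprime to $Y_1\,\partial P/\partial Y_r$, there are polynomials $W_0,W_1,W_2$ with holomorphic coefficients such that
\[
W_1P+W_2Y_1\frac{\partial P}{\partial Y_r}=W_0,
\]
where $W_0$ is non-zero and does not involve $Y_r$. Let $I$ be the leading coefficient of $P$ with respect to $Y_r$. For $v$ outside a closed discrete set, we can choose $Y_1,\dots,Y_{r-1}$ so that $IW_0\neq0$ at $z=v$. Any root $Y_r$ of $P$ then shows that $P$ is regular at $v$.

The coefficients of $\pi_v^*P$ are holomorphic in $(v,t)$ near $D\times\{0\}$, except for a pole along $t=0$. Choose an integer $k$ so that $Q=t^k\pi_v^*P$ is holomorphic and its restriction to $t=0$ is not identically zero. For $v$ outside a closed discrete set, this restriction is a non-zero polynomial in $Y_1,\dots,Y_r$. Hence it suffices to show that there is no point $(v_0,b)\in D\times\C^r$ at which
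\[
t=0,\qquad Q=0,\qquad Y_1\frac{\partial Q}{\partial Y_r}\neq0 .
\]

Suppose that such a point exists. By the implicit function theorem and Cauchy's existence theorem, the equation $Q[u]=0$ has a holomorphic family of solutions $u(t;v,c)$, defined for $|t|<\varepsilon$, with
\[
u(0)=0,\qquad u'(0)\neq0,\qquad u^{(j)}(0)=c_j\quad(1\leq j\leq r-1).
\]
The parameters $(v,c)$ range over a neighborhood of $(v_0,b_1,\dots,b_{r-1})$ in $\C^r$. The functions
\[
U(z;v,c)=u\left((z-v)^{1/m};v,c\right)
\]
satisfy $P[U]=0$. Fix $z_1\neq v_0$ very close to $v_0$, shrink the parameter set, and fix a branch of the root near $z_1$. The derivative $\partial P/\partial Y_r$ does not vanish on the jets of these solutions at $z_1$, and the jets are close to one another. By uniqueness for ordinary differential equations, the germ of $U'$ is determined by
\begin{equation}\label{eq:jet}
\left(U'(z_1),\dots,U^{(r-1)}(z_1)\right)\in\C^{r-1}.
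\end{equation}

On the other hand, $U'$ continues analytically along every path in $0<|z-v|<\varepsilon^m$, and it tends to infinity at $v$ because $u'(0)\neq0$. If $\tilde v\neq v$ is another parameter value, then continuation along a path to $v$ which avoids $\tilde v$ distinguishes the two germs. Thus the germ of $U'$ determines $v$, and then it also determines $c$. It follows that \eqref{eq:jet} is a continuous injection from an open subset of $\C^r$ to $\C^{r-1}$, which is impossible.
\end{proof}

\subsection{Preimages near the Julia set}

For the remainder of Section \ref{sec:horn}, the function $f$ is rational of degree at least two, and $J$ is its Julia set. Conjugation by a M\"obius transformation fixing $0$ does not alter the horn maps, so we will assume that $\infty\in J$.

Fix an attracting direction, and let $A\subset\C$ be the Fatou component containing $\psi_+(\Pi^+)$. Abel's equation extends $\Phi_+$ to a holomorphic function $\Phi$ on $A$. The map $f:A\to A$ is proper, and by a theorem of Fatou it has a critical point \cite[\S10]{Mi}, so its degree is at least two.

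Let $\mathcal{C}$ be the set consisting of the critical points in $A$ and their forward images. By (F1), the set $\mathcal{C}$ has no accumulation point in $A$, and only finitely many of its points lie outside $\psi_+(H^+)$. An orbit in $A$ never visits a point twice, because $\Phi$ increases by one at each step. Hence the local degrees of all the iterates of $f$, at all the points of $A$, are bounded by a single integer $m_0$.

By an \textit{access} we will mean a path $\gamma:[0,1]\to\C$ with $\gamma([0,1))\subset A$ and $\gamma(1)\in J$.

\begin{lemma}\label{lem:preimages}
Let $\gamma$ be an access whose endpoint $\zeta$ is never mapped to $0$. Let $D$ be a disc containing $\zeta$, and let $B$ be the component of $D\cap A$ containing $\gamma(t)$ for $t<1$ close to $1$. Then every $b\in A$ has iterated preimages in $B$ arbitrarily close to $\zeta$.
\end{lemma}

\begin{proof}
Consider the compact subset of $A$ given by
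\[
K=\psi_+\left(\{L\leq\Re w\leq L+1,\ |\Im w|\leq L\}\right).
\]
Every point of $\psi_+(\partial\Pi^+)$ has a forward iterate in $K$. Fix $t_0<1$, and choose $n$ so that $f^n(\gamma(t_0))\in\psi_+(\Pi^+)$. The closure of this open set is $\psi_+(\overline{\Pi^+})\cup\{0\}$, which does not contain $f^n(\zeta)$. Therefore $f^n(\gamma(t))\in\psi_+(\partial\Pi^+)$ for some $t\in(t_0,1)$. We obtain $t_j\to1$ and integers $n_j$ such that the points $x_j=\gamma(t_j)$ satisfy $f^{n_j}(x_j)\in K$.

Now choose finitely many discs $\Delta$ whose union is connected and contains $K\cup\{b\}$. We can arrange that each doubled disc $2\Delta$ lies in $A$, and meets $\mathcal{C}$ at most in its center. Let $V\subset A$ be a component of $f^{-n}(2\Delta)$. The proper map $f^n:V\to2\Delta$ is unramified away from the center, so it is conformally equivalent to $t\mapsto t^m$ on the unit disc, with $m\leq m_0$. The part of $V$ lying over $\Delta$ corresponds to $|t|<2^{-1/m}$. By Koebe's distortion theorem, its diameter is at most $C\dist(x,J)$ for each of its points $x$, where $C$ depends only on $m_0$.

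Join $f^{n_j}(x_j)$ to $b$ by a chain of the discs $\Delta$, and lift the chain starting at $x_j$. Its length is bounded independently of $j$. Hence $x_j$ is joined to a preimage of $b$ by a connected subset of $A$ whose diameter is $O(\dist(x_j,J))$. These sets shrink to $\zeta$, so they lie in $B$ when $j$ is large.
\end{proof}

We will also need a supply of accesses, and Brownian motion is a convenient source. Recall from \cite{MP} that planar Brownian motion almost surely misses any given countable set at positive times. Recall also L\'evy's theorem, which says that its image under a non-constant holomorphic map is a reparametrized Brownian motion. Finally, the Julia set of a rational function is uniformly perfect, and hence regular for the Dirichlet problem \cite{MR}. Thus Brownian motion almost surely reaches $J$. Furthermore, if $\omega_D(x)$ is the probability that the motion started at $x$ reaches $J$ before leaving a disc $D$, then
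\begin{equation}\label{eq:regular}
\omega_D(x)\to1\qquad\text{as }x\to\zeta\in J\cap D.
\end{equation}

We will call $(D,B)$ a \textit{boundary pair} if $D$ is a disc which meets $J$, and $B$ is a component of $D\cap A$. In that case $B$ has a boundary point in $J\cap D$. By Eq.~\eqref{eq:regular}, there are accesses which run in $B$ and end in $D$, and their endpoints can be chosen outside any prescribed countable set.

\begin{proposition}\label{prop:lifts}
Let $(D,B)$ be a boundary pair. There are accesses $\gamma_1,\gamma_2$, which run in $B$ and end in $D$, and integers $n_1,n_2$, such that
\[
f^{n_1}\circ\gamma_1=f^{n_2}\circ\gamma_2 .
\]
They can be chosen so that $f^{n_1}$ is unramified at every point of $\gamma_1$, while $f^{n_2}$ is ramified at $\gamma_2(t)$ exactly when $t=0$.
\end{proposition}

\begin{proof}
Let $c\in A$ be a critical point. For large $k$ the point $f^k(c)$ is not a critical value of $f$, so it has at least two preimages in $A$. Since $f$ is injective on $\psi_+(H^+)$, one of these preimages, say $b_k$, lies outside that set. The points $b_k$ are distinct, so we can fix $k\geq1$ with $b_k\notin\mathcal{C}$. Put $y=f^k(c)=f(b_k)$.

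By Lemma \ref{lem:preimages} and Eq.~\eqref{eq:regular}, the set $B$ contains an iterated preimage $x_1$ of $b_k$, and an iterated preimage $x_2$ of $c$, with $\omega_D(x_i)>1/2$. Define $n_i$ by $f^{n_i}(x_i)=y$. Then $f^{n_1}$ is unramified at $x_1$ because $b_k\notin\mathcal{C}$, and $f^{n_2}$ is ramified at $x_2$.

Start a Brownian motion at $x_i$ and stop it on $J$. Since $J$ is completely invariant, L\'evy's theorem shows that its image under $f^{n_i}$ is, after reparametrization, a Brownian motion started at $y$ and stopped on $J$. Hence, with probability greater than $1/2$, a Brownian path from $y$ to $J$ is the image under $f^{n_i}$ of an access from $x_i$ which remains in $D$. With positive probability this happens for both $i=1$ and $i=2$. Almost surely the path also misses the critical values of $f^{n_1}$ and $f^{n_2}$ at positive times. Any path with all of these properties gives the required accesses.
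\end{proof}

\subsection{The Fatou coordinate at the boundary}

\begin{theorem}\label{thm:boundary}
For every boundary pair $(D,B)$, the restriction of $\Phi$ to $B$ is differentially transcendental over $\M(D)$.
\end{theorem}

\begin{proof}
Suppose not. Among all boundary pairs $(D,B)$, and all non-zero $P\in\M(D)[Y_1,Y_2,\dots]$ with $P[\Phi]=0$ on $B$, choose those for which the leading monomial of $P$ is smallest. Then $P$ is irreducible, and it is not a multiple of $Y_1$ because $\Phi$ is not constant.

Apply Lemma \ref{lem:branch} for each $m$ with $2\leq m\leq m_0$. Some access in $B$ ends at a point of $D$ outside all of the exceptional sets. We replace $D$ with a small disc about that point, and $B$ with the component containing the end of the access. We may therefore assume that
\begin{equation}\label{eq:good}
\begin{gathered}
\text{$P$ is regular at $v$, and $\pi_v^*P$ is not regular at $0$,}\\
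\text{for all $v\in D$ and all $2\leq m\leq m_0$.}
\end{gathered}
\end{equation}

Take $\gamma_1,\gamma_2,n_1,n_2$ from Proposition \ref{prop:lifts}. For $0\leq t\leq1$, let $\rho_t$ be the germ at $\gamma_2(t)$ defined by
\[
f^{n_1}\circ\rho_t=f^{n_2},\qquad \rho_t(\gamma_2(t))=\gamma_1(t).
\]
These germs are analytic continuations of one another along $\gamma_2$. The germ $\rho_1$ is invertible, while $\rho_0$ has local degree $m$ with $2\leq m\leq m_0$.

Choose a disc $D'\subset D$ about $\gamma_2(1)$ which $\rho_1$ maps injectively into $D$. Let $B'\subset B$ be the component of $D'\cap A$ containing the end of $\gamma_2$. The connected set $\rho_1(B')$ misses $J$ and contains the end of $\gamma_1$, so it lies in $B$. Abel's equation gives
\[
\Phi\circ\rho_1=\Phi+n_2-n_1\qquad\text{on }B'.
\]
Only derivatives of $\Phi$ occur in $P[\Phi]$, so both $P$ and $\rho_1^*P$ annihilate $\Phi$ on $B'$. They have the same leading monomial, and $(D',B')$ is a boundary pair. By minimality, they become equal after we divide each by its leading coefficient.

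This equality consists of finitely many identities between meromorphic functions. Since both accesses remain in $D$, the identities persist under continuation along $\gamma_2$. We conclude that $\rho_0^*P$ is a meromorphic multiple of $P$ near $\gamma_2(0)$, and so it is regular there. In a suitable local coordinate $s$ at $\gamma_2(0)$ we have $\rho_0=v+s^m$, where $v=\gamma_1(0)$. Thus $\pi_v^*P$ is regular at $0$, which contradicts \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
Let $h=\Phi_+\circ\psi_-$ be a horn map, let $A$ be the Fatou component belonging to $\Phi_+$, and let $V=\psi_-(H^-)$. Let $B_0$ be the component of $V\cap A$ which contains the region where the identity $\Phi=h\circ\Phi_-$ is given by (F4).

The set $V$ meets $J$. Otherwise $V\subset A$, and the equation $\psi_-(w+1)=f(\psi_-(w))$ would extend $\psi_-$ to a non-constant holomorphic map from $\C$ to $A$, contrary to Picard's theorem. Follow a path in $V$ from $B_0$ until it first reaches $J$. A small disc about the endpoint gives a boundary pair $(D,B)$ with $D\subset V$ and $B\subset B_0$. By Theorem \ref{thm:boundary},
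\begin{equation}\label{eq:overV}
\text{$\Phi|_{B_0}$ is differentially transcendental over $\M(V)$.}
\end{equation}
If $P[h]=0$ for a non-zero $P$ with coefficients in $\M(\C)$, then $\Phi_-^*P$ has coefficients in $\M(V)$ and annihilates $\Phi$ on $B_0$. This contradicts \eqref{eq:overV}. Finally, an equation for $\sum A_nq^n$ over $\C(q)$ would give an equation for $h$ over $\C(w,\e^{2\pi\ii w})$.
\end{proof}

\section{The iterative logarithm}\label{sec:itlog}

We will now prove Theorem \ref{thm:itlog}. The first two subsections apply to an arbitrary convergent germ \eqref{eq:f}. We write
\[
\{u,z\}=\left(\frac{u''}{u'}\right)'-\frac12\left(\frac{u''}{u'}\right)^2
\]
for the Schwarzian derivative.

\subsection{An invariant projective structure}

The proof below uses a Godbillon--Vey sequence of differential forms. The bound on its length is a form of Lie's theorem that a finite-dimensional Lie algebra of vector fields in one variable has dimension at most three (compare \cite{Ca}).

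\begin{proposition}\label{prop:projective}
Suppose that $\varphi=\itlog(f)$ is differentially algebraic over $\C\{z\}$. Then there is a constant $\kappa$ for which the Laurent series
\begin{equation}\label{eq:R}
R=\frac{\varphi'^2-2\varphi\varphi''-\kappa}{2\varphi^2}
\end{equation}
converges in a punctured neighborhood of $0$. It satisfies
\begin{equation}\label{eq:Rinv}
R=(R\circ f)f'^2+\{f,z\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F=\C((z))$, and let $F_0$ be the subfield of convergent series. By Puiseux's theorem, $F_0$ is algebraically closed in $F$. Consider the exterior algebra of K\"ahler differentials of $F$ over $F_0$, with differential $\dd$. An element $u\in F$ satisfies $\dd u=0$ exactly when it is algebraic over $F_0$, that is, when it converges.

Differentiation with respect to $z$ preserves $F_0$. It therefore extends to a derivation $\Lie$ of the exterior algebra which commutes with $\dd$ (see \cite{Ro}); on one-forms, $\Lie(u\,\dd v)=u'\,\dd v+u\,\dd(v')$. The automorphism $\sigma u=u\circ f$ also preserves $F_0$, so it acts on forms. Since $f'\in F_0$, the chain rule gives $\Lie\sigma=f'\sigma\Lie$. Let
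\[
\nabla=\varphi\Lie,\qquad \theta_1=-\frac{\dd\varphi}{\varphi},\qquad \theta_{k+1}=\nabla\theta_k .
\]
Eq.~\eqref{eq:julia} shows that $\sigma$ commutes with $\nabla$ and fixes $\theta_1$. Hence it fixes every $\theta_k$. For any one-form $\eta$ we have $\dd\nabla\eta=\nabla\dd\eta-\theta_1\wedge\nabla\eta$. Starting from $\dd\theta_1=0$, induction and Pascal's rule give
\begin{equation}\label{eq:structure}
\dd\theta_k=-\sum_{i=1}^{k}\binom{k}{i}\theta_i\wedge\theta_{k+1-i}.
\end{equation}

By hypothesis, $F_0(\varphi,\varphi',\dots)$ has finite transcendence degree over $F_0$. Thus the forms $\theta_k$ span a finite-dimensional space over $F$. There is an $r\geq0$ for which $\theta_1,\dots,\theta_r$ are linearly independent and
\begin{equation}\label{eq:relation}
\theta_{r+1}=c_1\theta_1+\dots+c_r\theta_r .
\end{equation}
The $c_k$ are unique, so they are fixed by $\sigma$. If $u=cz^j+\cdots$ with $cj\neq0$, then $\sigma u-u=cja\,z^{j+p-1}+\cdots$ is non-zero. It follows that $\sigma$ fixes only the constants, and hence $c_k\in\C$.

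Now apply $\dd$ to Eq.~\eqref{eq:relation}, and expand both sides in the basis $\theta_i\wedge\theta_j$ with $i<j\leq r$. If $r\geq3$, then by Eq.~\eqref{eq:structure} the coefficient of $\theta_2\wedge\theta_r$ on the left is
\[
\binom{r+1}{r}-\binom{r+1}{2}=-\frac{(r+1)(r-2)}{2}\neq0 .
\]
The right side only contains terms with $i+j\leq r+1$, so this case is impossible. If $r=2$, then $\dd\theta_2=-\theta_1\wedge\theta_2$ and $\dd\theta_3=-2\theta_1\wedge\theta_3$ give $2c_2=c_2$, so $c_2=0$. If $r=1$, then $\theta_3=c_1^2\theta_1$. If $r=0$, all of the forms vanish. In every case
\[
\theta_3=\kappa\theta_1\qquad\text{for some }\kappa\in\C .
\]

Let $\beta=-\varphi'/\varphi$ and $S=\beta'-\beta^2/2$, so that $R=S-\kappa/(2\varphi^2)$. Since $\dd\beta=\Lie\theta_1$, we find that
\[
\dd S=\Lie^2\theta_1-\beta\Lie\theta_1=\frac{\theta_3}{\varphi^2},\qquad
\dd\left(\frac{1}{\varphi^2}\right)=\frac{2\theta_1}{\varphi^2}.
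\]
Therefore $\dd R=0$, and $R$ converges.

Finally, the logarithmic derivative of Eq.~\eqref{eq:julia} is $\beta=(\beta\circ f)f'+f''/f'$, which implies $S=(S\circ f)f'^2+\{f,z\}$. We also have $\varphi^{-2}=(\varphi\circ f)^{-2}f'^2$. These two identities prove Eq.~\eqref{eq:Rinv}.
\end{proof}

\subsection{An equation for the horn maps}

\begin{proposition}\label{prop:elementary}
Suppose that $\itlog(f)$ is differentially algebraic over $\C\{z\}$. Then every horn map $h$ of $f$ satisfies
\begin{equation}\label{eq:schwarz}
\{h,w\}=\frac{\kappa}{2}\left(h'^2-1\right).
\end{equation}
Consequently there is a countable set $E\subset\C$ such that $h$ continues analytically along every path which avoids $E$.
\end{proposition}

\begin{proof}
Choose the disc $N$ of Section \ref{sec:fatou} so small that $R$ is holomorphic on $N\setminus\{0\}$. By Abel's equation and Eq.~\eqref{eq:Rinv}, the function
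\[
G_\pm=\frac{R-\{\Phi_\pm,z\}}{(\Phi_\pm')^2}
\]
on $\psi_\pm(\Pi^\pm)$ is invariant under $f$. Property (F2) and Cauchy's estimates give $\Phi_\pm'\sim1/(az^p)$ and $\{\Phi_\pm,z\}=O(z^{-2})$ in a sector about the relevant direction. By Eq.~\eqref{eq:R}, we have $a^2z^{2p}R(z)\to-\kappa/2$ as $z\to0$. Thus $G_\pm$ tends to $-\kappa/2$ along each of the orbits in (F1). Since $G_\pm$ is constant on those orbits, we obtain
\[
\{\Phi_+,z\}-\frac{\kappa}{2}(\Phi_+')^2=R=\{\Phi_-,z\}-\frac{\kappa}{2}(\Phi_-')^2 .
\]
Substituting $\Phi_+=h\circ\Phi_-$, and using the chain rule for the Schwarzian, proves Eq.~\eqref{eq:schwarz}.

If $\kappa=0$, then $h$ is a M\"obius transformation. If $\kappa=\alpha^2\neq0$, then Eq.~\eqref{eq:schwarz} says that $\e^{\alpha h}$ and $\e^{\alpha w}$ have the same Schwarzian derivative. Hence $\e^{\alpha h}=T(\e^{\alpha w})$ for a M\"obius transformation $T$, and we can take $E$ to be the set of zeros and poles of $T(\e^{\alpha w})$.
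\end{proof}

\subsection{Functions meromorphic in the plane}

\begin{proof}[Proof of Theorem \ref{thm:itlog}]
The function $f$ is either rational of degree at least two, or transcendental. In both cases its Julia set $J$ is perfect and contains every parabolic fixed point \cite{Be1,Mi}. Therefore every neighborhood of $0$ contains uncountably many points of $J$.

Suppose that $\itlog(f)$ is differentially algebraic over $\C\{z\}$. Fix a repelling direction and one of its horn maps $h=\Phi_+\circ\psi_-$. Enlarge the set $E$ of Proposition \ref{prop:elementary} by adding the points $w\in H^-$ for which some iterate of $\psi_-(w)$ equals $\infty$. The set remains countable, so $H^-\setminus E$ is path connected.

Let $w_1\in H^-\setminus E$. Choose a path in $H^-\setminus E$ which starts in the original domain of $h$ and ends at $w_1$, and continue $h$ along it. For $n$ sufficiently large, the values of $h+n$ along the path lie in $H^+$. Both sides of the identity
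\[
f^n(\psi_-(w))=\psi_+(h(w)+n)
\]
then continue analytically along the path. The identity holds near the starting point, so it also holds at $w_1$. Thus $\psi_-(w_1)$ is mapped into $\psi_+(H^+)$, and it belongs to the Fatou set.

We have shown that $J\cap\psi_-(H^-)$ is countable for every repelling direction. The sets $\psi_+(\Pi^+)$ lie in the Fatou set. By (F3), some neighborhood of $0$ contains only countably many points of $J$, which is a contradiction.
\end{proof}

When $f$ is rational, the two arguments combine to exclude all joint differential relations between adjacent Fatou coordinates.

\begin{corollary}
Let $f$ be a rational function of degree at least two, of the form \eqref{eq:f}. Consider Fatou coordinates $\Phi_+$ and $\Phi_-$ on one of the overlaps in {\rm(F4)}. Then $\Phi_+$, $\Phi_-$, and all of their derivatives are algebraically independent over $\C\{z\}$.
\end{corollary}

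\begin{proof}
Suppose that a non-trivial relation exists, and take $L$ so large that its coefficients converge on $V=\psi_-(H^-)$. Regard the relation as a polynomial in $\Phi_+$ and its derivatives. Its coefficients are differential polynomials in $\Phi_-$, and they are holomorphic on $V$. By \eqref{eq:overV}, all of them vanish. Hence $\Phi_-$ is differentially algebraic over $\C\{z\}$, and so is $1/\Phi_-'$. Taking asymptotic expansions by (F2), we obtain a non-trivial equation for $\varphi$ over $\C\{z\}$. This contradicts Theorem \ref{thm:itlog}.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:itlog} covers every function meromorphic in the plane, but we have proved Theorem \ref{thm:horn} only for rational functions. For a transcendental function, the argument in Section \ref{sec:itlog} rules out the possibility that all of the horn maps satisfy Eq.~\eqref{eq:schwarz}. It says nothing about other differential equations.

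\medskip
\noindent\textbf{Open Problem:} Are the horn maps of every transcendental entire function of the form \eqref{eq:f} differentially transcendental?
\medskip

Our proof of Proposition \ref{prop:lifts} uses both a critical point in the immediate basin and the properness of $f$ on that basin. The function $\e^z-1$ has neither property, so it is a natural first case to consider.

\end{document}
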